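\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[text={6in,9in},centering]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\D{\mathcal D}
\def\vp{\varphi}

\begin{document}

\title[A short proof of the cut point criterion for GSCs]{A short proof of the cut point criterion for \\ generalized Sierpi\'nski carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dai, Luo, Ruan, Wang and Xiao characterized the connected generalized Sierpi\'nski carpets that have cut points by a sharp inequality for their Hata graphs. We give a short, self-contained proof of this theorem. One direction is a compactness argument. The other follows a two-coloring of the punctured carpet into smaller and smaller cells, and its main step comes down to one set equation. We also give brief proofs of their criterion for local cut points, and of the theorem of Ruan, Wang and Xiao that a single Hata graph decides whether cut points exist.
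\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Two classical results underlie the topological study of planar self-similar sets. Hata~\cite{Hat85} showed that such a set is connected exactly when the intersection graph of its pieces is, and that it is then locally connected. Whyburn~\cite{Why58} showed that the Sierpi\'nski carpet is, up to homeomorphism, the only one-dimensional locally connected planar continuum without local cut points. Here $x$ is a \emph{cut point} of a connected space $X$ if $X\setminus\{x\}$ is disconnected, and a \emph{local cut point} if it is a cut point of one of its connected neighborhoods. This leads to a natural question: \emph{how can such points be detected from the intersection graphs?}

We consider this question for the following sets. Fix $N\geq 2$ and $\D\subset\{0,\ldots,N-1\}^2$ with $1<|\D|<N^2$, and put $\vp_i(z)=(z+i)/N$ for $i\in\D$. The non-empty compact set $F=F(N,\D)$ determined by $F=\bigcup_{i\in\D}\vp_i(F)$ is a \emph{generalized Sierpi\'nski carpet} (GSC), or fractal square. It lies in $Q=[0,1]^2$.

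The topology of GSCs is surveyed by Luo and Rao~\cite{LR25}. Loridant, Luo, Sellami and Thuswaldner~\cite{LLST16} used Hata graphs to exhibit cut points of self-affine tiles. For GSCs the question was answered by Dai, Luo, Ruan, Wang and Xiao~\cite{DLRWX}, and Ruan, Wang and Xiao~\cite{RWX} built on that work to obtain a finite test. For carpets that keep all boundary squares, see also Wang and Wen~\cite{WW26}. Our aim is a much shorter proof of the main results of~\cite{DLRWX}.

We use the following notation.
\begin{enumerate}
\item For a word $w=w_1\cdots w_k\in\D^k$, put $\vp_w=\vp_{w_1}\circ\cdots\circ\vp_{w_k}$. The set $F_w=\vp_w(F)$ is a \emph{level-$k$ cell}, $\vp_w(Q)$ is its \emph{square}, and the cells $F_{wi}$, $i\in\D$, are its \emph{children}. The empty word gives $F$ itself.
\item The prefix of length $n$ of a finite or infinite word $w$ is $w|_n$.
\item For $u\in\D^n$ and $k\geq n$, the \emph{block} $u\D^{k-n}$ is the set of words of length $k$ with prefix $u$.
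\item For $x\in F$, put $\Omega_k(x)=\{w\in\D^k: x\in F_w\}$. An \emph{address} of $x$ is an infinite word $\omega$ with $x\in F_{\omega|_k}$ for all $k$.
\end{enumerate}

\begin{definition}
The $k$-th \emph{Hata graph} $\Gamma_k$ has vertex set $\D^k$, two distinct words being adjacent when their cells meet. Let $\chi(\Gamma_k)$ be the largest $r$ such that, for some vertex $w$, the graph $\Gamma_k-w$ has two components with at least $r$ vertices each. If no vertex disconnects $\Gamma_k$, put $\chi(\Gamma_k)=0$.
\end{definition}

These are the two results that we reprove.

\begin{theorem}[{\cite[Theorem 1.5]{DLRWX}}]\label{thm:main}
For a connected GSC $F=F(N,\D)$, the existence of a cut point is equivalent to the condition
\[
\chi(\Gamma_k)\geq|\D|^{k-1}-1\quad\text{for every } k\geq 2.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.6]{DLRWX}}]\label{thm:local}
Suppose that $F$ is a connected GSC without cut points. It has a local cut point exactly when, for some $x\in F$ and some $n\in\{1,2\}$, there is a partition $\Omega_n(x)=I\sqcup J$ with
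\begin{equation}\label{eq:split}
\Big(\bigcup_{w\in I}F_w\Big)\cap\Big(\bigcup_{w\in J}F_w\Big)=\{x\}.
\end{equation}
\end{theorem}

We keep one distinction from~\cite{DLRWX}.

\begin{definition}
A connected GSC is \emph{fragile} if its level-$1$ cells can be divided into two groups whose unions have exactly one point in common.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.11, necessity]{DLRWX}}]\label{thm:nonfragile}
If a connected GSC is non-fragile and has a cut point, then $\chi(\Gamma_k)\geq|\D|^{k-1}$ for every $k\geq 2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The condition is sufficient by Proposition~\ref{prop:suff}. It is necessary by Proposition~\ref{prop:fragile} if $F$ is fragile, and by Theorem~\ref{thm:nonfragile} if it is not.
\end{proof}

Let us indicate where the savings come from. In~\cite{DLRWX}, sufficiency is proved by extracting a nested sequence of cut vertices, passing through a theory of ``well-separated words'', and treating the borderline value $|\D|^{k-1}-1$ by a separate geometric argument. We replace all of this by one compactness argument, which uses neither the grid nor fragility.

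For necessity we borrow from~\cite[Proposition 4.12]{DLRWX} the idea of magnifying until the cut point has a single address. However, we magnify a two-coloring of $F\setminus\{x\}$ together with the point $x$, which makes this reduction immediate. The set $F\setminus\{x\}$ is then a union of layers around $x$, and the theorem follows from one fact: if two consecutive layers are disjoint, then the next layer meets both (Lemma~\ref{lem:layers}). This lemma does the work of the case analyses in~\cite[3.7--3.10, 4.19, 4.20]{DLRWX}, and no minimal pair of well-separated words is needed. Our proofs invoke no result from the papers cited.

Section 2 collects elementary facts and proves sufficiency. Sections 3 and 4 prove necessity for fragile and non-fragile carpets, completing Theorem~\ref{thm:main}. Section 5 proves Theorem~\ref{thm:local}, and Section 6 derives the finite test of~\cite{RWX}.

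\section{Hata graphs and cuts of connected GSCs}

From here on $F$ is a connected GSC, so every cell is a continuum with more than one point.

\subsection{Elementary facts}

Call $\pm(1,0)$, $\pm(0,1)$ the \emph{axis vectors} and $\pm(1,1)$, $\pm(1,-1)$ the \emph{diagonal vectors}. For $e\in\Z^2$ put
\[
I_e=F\cap(F+e),\qquad\text{so that}\qquad I_{-e}=I_e-e.
\]

\begin{enumerate}[(F1)]
\item If $C\subset F$ is connected, the level-$k$ cells meeting $C$ span a connected subgraph of $\Gamma_k$. Otherwise $C$ would be covered by two disjoint compact sets that both meet it. In particular $\Gamma_k$ is connected. So is each block $u\D^{k-n}$, which spans a copy of $\Gamma_{k-n}$.

\item The \emph{star} $S_k(x)=\bigcup_{w\in\Omega_k(x)}F_w$ is a compact connected neighborhood of $x$ in $F$, and its diameter tends to $0$ as $k\to\infty$. Every word in $\Omega_k(x)$ extends to an address of $x$. Since $|\Omega_k(x)|\leq 4$ for all $k$, there are at most four addresses.

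\item For $u,v\in\D^k$ there is a unique $e\in\Z^2$ with $\vp_v(z)=\vp_u(z+e)$, the \emph{position} of $v$ relative to $u$. Then $F_u\cap F_v=\vp_u(I_e)$. The set $I_e$ lies in a side of $Q$ if $e$ is an axis vector. It is empty or a single corner of $Q$ if $e$ is diagonal. It is empty for all other $e\neq 0$.

\item A corner of $Q$ that belongs to a level-$1$ cell $F_j$ is the fixed point of $\vp_j$. For diagonal $d$, we have $I_d\neq\varnothing$ exactly when $F$ contains both ends of the diagonal of $Q$ parallel to $d$. So $I_{(1,1)}$ and $I_{(1,-1)}$ are both non-empty exactly when $F$ contains all four corners. In that case $I_e$ contains two corners for each axis vector $e$.
\end{enumerate}

\subsection{Cuts}

A \emph{cut at} $x\in F$ is a continuous surjection $c\colon F\setminus\{x\}\to\{0,1\}$. One exists exactly when $x$ is a cut point. We call the values of $c$ \emph{colors}. A union of cells $A$ is \emph{mixed} if $c$ takes both values on $A\setminus\{x\}$. Otherwise the value taken is the color of $A$. Sets of different colors can meet only at $x$.

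A cell that avoids $x$ is not mixed, because it is connected. If $F_w$ is mixed, then $c\circ\vp_w$ is a cut at $\vp_w^{-1}(x)$. We refer to this change of cut as \emph{zooming into} $F_w$.

Observe that \emph{$F$ is fragile if and only if it has a cut with no mixed level-$1$ cell.} Indeed, two groups of level-$1$ cells meeting only at $x$ define such a cut. Conversely, given such a cut, group the level-$1$ cells by color. The two unions meet since $F$ is connected, and they can meet only at $x$.

\subsection{Sufficiency}

Call $w\in\D^k$, $k\geq 2$, \emph{separating} if there are $u,v\in\D^2\setminus\{w|_2\}$ whose blocks $u\D^{k-2}$ and $v\D^{k-2}$ lie in different components of $\Gamma_k-w$. This is a level-$2$ variant of the essential cut vertices of~\cite{RWX}.

\begin{proposition}\label{prop:suff}
\begin{enumerate}
\item If $k\geq 3$ and $\chi(\Gamma_k)\geq|\D|^{k-1}-1$, then $\D^k$ contains a separating word.
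\item If there are arbitrarily long separating words, then $F$ has a cut point.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $|\D|^{k-1}-1>|\D|^{k-2}$, some $\Gamma_k-w$ has two components that are too large to fit inside the block $w|_2\D^{k-2}$. Each of them meets another block $u\D^{k-2}$, and contains it by (F1).

(2) By compactness there is a sequence of separating words $w$, with lengths tending to infinity and with the same pair $u,v$, whose cells $F_w$ converge to a point $x$. Suppose that $F\setminus\{x\}$ is connected, and pick $p\in F_u\setminus\{x\}$ and $q\in F_v\setminus\{x\}$. By (F2), the points that can be joined to $p$ by a continuum in $F\setminus\{x\}$ form an open and closed subset of $F\setminus\{x\}$. Hence some continuum $C\subset F\setminus\{x\}$ contains $p$ and $q$.

Take $w$ so far along the sequence that $F_w\cap C=\varnothing$, and let $k$ be its length. By (F1), the level-$k$ cells meeting $C$ span a connected subgraph of $\Gamma_k-w$. This subgraph meets both $u\D^{k-2}$ and $v\D^{k-2}$, a contradiction.
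\end{proof}

\section{Cut points in the fragile case}

\begin{proposition}\label{prop:fragile}
If $F$ is fragile, then $\chi(\Gamma_k)\geq|\D|^{k-1}-1$ for every $k\geq 2$.
\end{proposition}

This is~\cite[Proposition 3.3]{DLRWX}, and we delete the same kind of vertex as is done there. The argument there compares the sizes of the two sides. Since $\chi$ counts vertices in single components, we also check that enough of each side stays connected.

\begin{proof}
If $|\D|=2$, then $F$ is the segment joining the two fixed points, $\Gamma_k$ is a path with $2^k$ vertices, and the claim is clear. Let $|\D|\geq 3$, and take a cut at $x$ with no mixed level-$1$ cell. Each vertex of $\Gamma_k$ has the color of its first digit. An edge joining the two colors has both ends in $\Omega=\Omega_k(x)$, and such an edge exists because $\Gamma_k$ is connected.

If $w$ is the only word of its color in $\Omega$, then deleting $w$ removes all these edges and leaves the blocks $i\D^{k-1}$ of the other color intact. So it suffices to find such a $w$ whose own color retains a connected set of at least $|\D|^{k-1}-1$ vertices.

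\textbf{Case 1}: $|\Omega|=2$. Choose $w\in\Omega$ of a color carried by at least two digits. This color retains a whole block $i\D^{k-1}$.

\textbf{Case 2}: $|\Omega|\geq 3$. Now $x$ is a common vertex of the squares of $\Omega$, and these squares are linked through common sides. If $F$ contained all four corners of $Q$, cells whose squares share a side would have two common points, and all of $\Omega$ would have one color. So $F$ misses a corner, and hence $|\Omega|=3$. The relative positions within $\Omega$ show that $I_e\neq\varnothing$ for the four axis vectors and for one pair of opposite diagonal vectors. For the other pair $I_e=\varnothing$, by (F4). Thus, by (F3), $\Gamma_k$ is an induced subgraph of the triangular lattice formed by $\Z^2$ with these six steps.

Write $\Omega=\{w,u,v\}$, where $w$ is alone in its color. The lattice neighbors of $w$ form a hexagon $u,v,h_1,h_2,h_3,h_4$, in cyclic order. If $h_1$ is a vertex of $\Gamma_k$, it is adjacent to $v$ and lies outside $\Omega$, so it has the color of $v$. Likewise $h_4$ can only have the color of $u$. The neighbors of $w$ in its own block $w_1\D^{k-1}$ are therefore among $h_2$ and $h_3$. These two are adjacent, so the block stays connected when $w$ is deleted.
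\end{proof}

\section{Cut points in the non-fragile case}

\subsection{Three consecutive layers}

The \emph{layers} of an infinite word $\omega=\omega_1\omega_2\cdots$ are the sets
\[
L_n=\bigcup_{t\in\D\setminus\{\omega_n\}}F_{\omega_1\cdots\omega_{n-1}t},\qquad n\geq 1.
\]

\begin{lemma}\label{lem:layers}
Let $F$ be non-fragile. If $L_n\cap L_{n+1}=\varnothing$, then $L_{n+2}$ meets both $L_n$ and $L_{n+1}$.
\end{lemma}

\begin{proof}
After rescaling we may take $n=1$. Write $\omega=ij\cdots$. For $s\in\D$ let
\[
B_s=\bigcup_{t\in\D\setminus\{s\}}I_{t-s},
\]
so that $\vp_s(B_s)$ is the set where $F_s$ meets the other level-$1$ cells. As $F$ is connected and non-fragile, every $B_s$ has at least two points. We have $L_1\cap F_i=\vp_i(B_i)$ and $L_2\cap F_{ij}=\vp_{ij}(B_j)$. The hypothesis therefore says that
\begin{equation}\label{eq:only}
F_j\text{ is the only level-$1$ cell that meets }B_i.
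\end{equation}
It suffices to show that each of $\vp_j^{-1}(B_i)$ and $B_j$ meets two level-$1$ cells. One of the two is then some $F_t$ with $t\neq\omega_3$, and $F_{ijt}\subset L_3$.

Let $p$ be the fixed point of $\vp_j$. Among the sets $I_e$ making up $B_i$, choose one with $I_e\not\subset\{p\}$. Since $I_e\subset F_j$, it contains no corner of $Q$ other than $p$. By (F3) and (F4), $e$ is an axis vector and one of $I_{(1,1)}$, $I_{(1,-1)}$ is empty. Applying a symmetry of $Q$, we may assume that
\[
e=(1,0),\qquad I_{(1,-1)}=\varnothing,\qquad j=(N-1,a).
\]
Put $d=(1,1)$. The only level-$1$ pieces of $F+e$ that can meet $F_j$ are $F_{(0,a)}+e$ and $F_{(0,a+1)}+e$, in positions $e$ and $d$ (Figure~\ref{fig:layers}). Since $I_e=F_j\cap(F+e)$, we get
\begin{equation}\label{eq:key}
I_e=X\cup Y,\qquad
X=\begin{cases}\vp_j(I_e),&(0,a)\in\D,\\ \varnothing,&\text{otherwise},\end{cases}\qquad
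Y=\begin{cases}\vp_j(I_d),&(0,a+1)\in\D,\\ \varnothing,&\text{otherwise}.\end{cases}
\end{equation}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.45]
\draw[thick] (-1,0) rectangle (0,1);
\draw[thick] (0,0) rectangle (1,1);
\draw[thick] (0,1) rectangle (1,2);
\draw[dashed] (-1,1) rectangle (0,2);
\draw[dashed] (-1,-1) rectangle (0,0);
\draw (0,-1.2)--(0,2.2);
\fill (0,1) circle (1.5pt);
\node at (-0.5,0.5) {$j$};
\node at (0.5,0.5) {\scriptsize $(0,a)$};
\node at (0.5,1.5) {\scriptsize $(0,a+1)$};
\node at (-1.6,0.5) {$F$};
\node at (1.7,0.5) {$F+e$};
\end{tikzpicture}
\caption{The dot is $Y$. The dashed squares turn out to be absent.}
\label{fig:layers}
\end{figure}

Both $X$ and $Y$ are non-empty. If $Y$ were empty, then $I_e\subset\vp_j(I_e)$, and iteration would give $I_e\subset\{p\}$. So $(0,a+1)\in\D$ and $F$ contains $(0,0)$ and $(1,1)$. In particular $a<N-1$. If $a=0$, then $(0,a)\in\D$ because $(0,0)\in F$. If $a>0$, then $F_j$ meets the boundary of $Q$ only in the interior of its right side, so $B_i=I_e$. This set has at least two points while $Y$ has one, so again $X\neq\varnothing$.

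By~\eqref{eq:key}, $\vp_j^{-1}(B_i)$ contains $I_e$, which lies in $F_j$, and $I_d$, which lies in $F_{(N-1,N-1)}$. These are two different cells, as required.

It remains to treat $B_j$. Neither $(N-1,a+1)$ nor $(N-1,a-1)$ is in $\D$. Indeed, the first cell would meet $F_{(0,a+1)}+e$, in position $e$, and the second would meet $F_{(0,a)}+e$, in position $d$. Either would then meet $I_e$, contrary to~\eqref{eq:only}. As $j$ is in the last column and $I_{(-1,1)}=\varnothing$, only $I_{-e}$ and $I_{-d}$ can contribute to $B_j$. But $I_{-d}$ is a single point, so
\[
B_j\supset I_{-e}=(X-e)\cup(Y-e),
\]
and this set meets both $F_{(0,a)}$ and $F_{(0,a+1)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nonfragile}}

Take a cut at $x$. Since $F$ is non-fragile, every cut has a mixed level-$1$ cell. By zooming, every mixed cell has a mixed child. So there is an infinite word $\omega$ such that all the cells $F_{\omega|_n}$ are mixed, and it is an address of $x$. By (F2), for large $n$ no other address of $x$ begins with $\omega|_n$. Zooming into such a cell, we may assume that $x$ has a single address, again called $\omega$. Its layers then satisfy $\bigcup_{n\geq 1}L_n=F\setminus\{x\}$.

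Some layer is mixed. Otherwise, as both colors occur, two consecutive layers $L_n$ and $L_{n+1}$ have different colors. They are then disjoint, so $L_{n+2}$ meets both by Lemma~\ref{lem:layers} and is mixed after all.

If $L_n$ is mixed, zoom into $F_{\omega|_{n-1}}$. The address remains unique, and now $L_1$ is mixed. So there are digits $i,j\neq\omega_1$ such that $F_i$ and $F_j$ have different colors. For each $k\geq 2$, the cells of $\Gamma_k-\omega|_k$ avoid $x$, so every edge of this graph joins cells of the same color. The connected blocks $i\D^{k-1}$ and $j\D^{k-1}$ thus lie in different components, and $\chi(\Gamma_k)\geq|\D|^{k-1}$. \qed

\section{Local cut points}

Say that the pair $(x,n)$, $n\geq 1$, \emph{splits} if $\Omega_n(x)$ has a partition satisfying~\eqref{eq:split}. This property is preserved by any homothety that carries the cells of one star onto the cells of another. As in~\cite[Section 5]{DLRWX}, we find a pair that splits and then lower its level.

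\begin{proof}[Proof of Theorem~\ref{thm:local}]
If $(x,n)$ splits, then $x$ is a cut point of its connected neighborhood $S_n(x)$.

Conversely, let $U$ be a connected neighborhood of $x$ and let $c\colon U\setminus\{x\}\to\{0,1\}$ be a continuous surjection. Both colors accumulate at $x$, since $U$ is connected. Choose $n$ with $S_n(x)\subset U$. As $F$ has no cut points, each $F_w\setminus\{x\}$ with $w\in\Omega_n(x)$ is connected and so has one color. Both colors occur, and grouping by color shows that $(x,n)$ splits.

Now take a pair $(x,n)$ that splits with $n$ as small as possible, and suppose that $n\geq 3$. Each of the following cases contradicts minimality.

\textbf{Case 1}: $x\in N^{-(n-1)}\Z^2$. By (F4), each level-$(n-1)$ cell containing $x$ has exactly one child containing $x$, namely its image under the homothety with center $x$ and ratio $1/N$. So $(x,n-1)$ splits.

\textbf{Case 2}: $\Omega_{n-1}(x)=\{u\}$. Then $(\vp_u^{-1}(x),1)$ splits.

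\textbf{Case 3}: neither of the above. Then $\Omega_{n-1}(x)=\{u,v\}$, and $x$ is interior to a common side of the two squares. Let $e$ be the position of $v$ relative to $u$. At the first level where the prefixes of $u$ and $v$ differ, their squares lie on opposite sides of this common side and both contain it. So the last digits $i,j$ of these prefixes satisfy $j-i=e$. The homothety $T=\vp_i\circ\vp_u^{-1}$ carries the children of $F_u$ and $F_v$ to those of $F_i$ and $F_j$. The point $T(x)$ is interior to the common side of the squares of $i$ and $j$, so it lies in no other level-$1$ cell. Hence $(T(x),2)$ splits.
\end{proof}

\section{Further remarks}

Ruan, Wang and Xiao~\cite{RWX} proved that a non-fragile connected GSC has a cut point if and only if $\chi(\Gamma_M)\geq|\D|^{M-1}$, where $M=3^8+3$. Their result follows from Theorem~\ref{thm:nonfragile} and the theorem below. Applying the pigeonhole principle to the eight colored neighbors of a cell is their idea. Because Proposition~\ref{prop:suff} accepts any long separating words, we only have to repeat one segment of a word, and their case analysis of suffixes is not needed.

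\begin{theorem}
Fix any $M\geq 3^8+2$. A connected GSC has a cut point if and only if $\chi(\Gamma_M)\geq|\D|^{M-1}-1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} and Proposition~\ref{prop:suff}, it is enough to show that a separating word $w$ of length $k\geq 3^8+2$ gives rise to a longer one. For a word $s$, let $E_s$ be the union of all cells of the same level other than $F_s$. That $w$ is separating means that some continuous $c\colon E_w\to\{0,1\}$ takes different values on two level-$2$ cells other than $F_{w|_2}$.

For $2\leq n\leq k$, record at each of the eight axis and diagonal positions relative to $w|_n$ the color of the level-$n$ cell there, or a blank if there is none. There are at most $3^8$ possible records, so two levels $a<b$ have the same record. Write $w=w|_a\,s$, and put $w'=w|_b\,s$ and $T=\vp_{w|_a}\circ\vp_{w|_b}^{-1}$. Then
\[
E_{w'}=E_{w|_b}\cup\vp_{w|_b}(E_s).
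\]
Color the first set by $c$ and the second by $c\circ T$. A point common to both lies in a level-$b$ cell in one of the eight positions relative to $w|_b$. Since the records agree, $T$ maps that cell to a level-$a$ cell of the same color. So the two colorings agree on the overlap and define a continuous map on $E_{w'}$. This map equals $c$ on $E_{w|_2}$, and $w'|_2=w|_2$. Hence $w'$ is separating, and its length is $k+b-a>k$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{DLRWX}
X.-R. Dai, J. Luo, H.-J. Ruan, Y. Wang and J.-C. Xiao, \emph{Connectedness and local cut points of generalized Sierpi\'nski carpets}, Asian J. Math. \textbf{27} (2023); arXiv:2111.00889. Statement numbers refer to the arXiv version.

\bibitem{Hat85}
M. Hata, \emph{On the structure of self-similar sets}, Japan J. Appl. Math. \textbf{2} (1985), 381--414.

\bibitem{LLST16}
B. Loridant, J. Luo, T. Sellami and J. M. Thuswaldner, \emph{On cut sets of attractors of iterated function systems}, Proc. Amer. Math. Soc. \textbf{144} (2016), 4341--4356.

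\bibitem{LR25}
J. Luo and H. Rao, \emph{A survey on the topology of fractal squares}, arXiv:2505.00309.

\bibitem{RWX}
H.-J. Ruan, Y. Wang and J.-C. Xiao, \emph{On the existence of cut points of connected generalized Sierpi\'nski carpets}, Ann. Fenn. Math. \textbf{48} (2023), 229--254.

\bibitem{WW26}
X. Wang and F. Wen, \emph{Quasisymmetry of self-similar carpets}, arXiv:2611.13725.

\bibitem{Why58}
G. T. Whyburn, \emph{Topological characterization of the Sierpi\'nski curve}, Fund. Math. \textbf{45} (1958), 320--324.

\end{thebibliography}

\end{document}
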